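# A maximum principle for quasisymmetric maps of relative Schottky sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merenkov proved that an orientation-preserving locally quasisymmetric map between planar relative Schottky sets of area zero is conformal at every point, is locally bi-Lipschitz, and has a continuous derivative. We give a short, elementary, self-contained proof. A winding number count gives a maximum principle on the set itself. This yields an explicit inequality for difference quotients, from which the theorem follows. The argument also strengthens the quantitative form of the theorem.

## 1. Introduction

A *relative Schottky set* $S$ in a domain $\Omega\subseteq\mathbb C$ is obtained by removing from $\Omega$ open round discs whose closures are pairwise disjoint and contained in $\Omega$. We call these discs *holes*, and their boundaries *peripheral circles*.

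Let $f:S\to\tilde S$ be a homeomorphism between two such sets. It is *locally quasisymmetric* if for each compact $E\subset S$ there is a homeomorphism $\eta$ of $[0,\infty)$ such that
$$
\frac{|f(z)-f(p)|}{|f(z)-f(q)|}\le\eta\Big(\frac{|z-p|}{|z-q|}\Big)\qquad\text{for all distinct } z,p,q\in E .
$$
The inverse map then has the same property, with $1/\eta^{-1}(1/t)$ in place of $\eta(t)$.

Every homeomorphism $f$ induces a bijection $B\mapsto\tilde B$ between the holes, with $f(\partial B)=\partial\tilde B$ (Lemma 2). It is *orientation preserving* if each map $\partial B\to\partial\tilde B$ preserves the counterclockwise orientation. Our standing hypothesis is the following.

> **(H)** $S$ and $\tilde S$ are relative Schottky sets in domains $\Omega,\tilde\Omega\subseteq\mathbb C$, the set $S$ has area zero, and $f:S\to\tilde S$ is an orientation-preserving locally quasisymmetric homeomorphism.

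### Previous results

Bonk, Kleiner and Merenkov [BKM] proved that quasisymmetric maps between Schottky sets of measure zero in the sphere are Möbius transformations. In a proper subdomain this rigidity fails, and the following theorem takes its place.

**Theorem** (Merenkov [M1, Theorem 1.2]). *Assume* (H), *and let $\Omega,\tilde\Omega$ be Jordan domains. Then*
$$
f'(p)=\lim_{z\to p,\ z\in S}\frac{f(z)-f(p)}{z-p}
$$
*exists and is nonzero at every $p\in S$. Moreover, $f$ is locally bi-Lipschitz and $f'$ is continuous.*

Merenkov also gave a quantitative version [M1, Theorem 1.4], which includes a local Lipschitz bound for $f'$. It assumes that $f$ is globally quasisymmetric, or extends to a homeomorphism $\overline\Omega\to\overline{\tilde\Omega}$ that is quasiconformal in $\Omega$. Its constants depend on the domains, on the Schottky sets, and on a normalization at three boundary points.

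The proof in [M1] has four stages:

1. It uniformizes finitely connected approximations of $S$ and $\tilde S$ by circle domains in the unit disc.
2. It controls the uniformizing maps by transboundary modulus estimates, a Schwarz–Pick lemma for circle domains, and a fixed point index argument.
3. It passes to a limit.
4. It proves and applies a rigidity theorem in the disc, using quasiconformal extension and a second index argument.

I know of no other proof. Later applications, from [BLM] to [M2], quote the theorem from [M1].

### What is new

Write
$$
f[z,p]=\frac{f(z)-f(p)}{z-p},\qquad \delta(z)=\operatorname{dist}(z,\mathbb C\setminus\Omega),\qquad \tilde\delta(w)=\operatorname{dist}(w,\mathbb C\setminus\tilde\Omega),
$$
where the distance to the empty set is $\infty$.

**Theorem 1.** *Assume* (H).

**(a)** *For all distinct $z,p,q\in S$,*
$$
\left|\frac{f[z,p]}{f[z,q]}-1\right|\le\Big(1+\frac{|p-q|}{\delta(p)}\Big)\Big(1+\frac{|f(p)-f(q)|}{\tilde\delta(f(q))}\Big)-1. \tag{1}
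$$

**(b)** *The derivative $f'$ exists and is nonzero at every point of $S$. On each compact subset of $S$, the map $f$ is bi-Lipschitz and $f'$ is Lipschitz.*

**(c)** *If $\Omega$ and $\tilde\Omega$ have diameter at most $\sigma<\infty$, then for all distinct $z,p\in S$,*
$$
\frac{\tilde\delta(f(p))}{\sigma}\le|f[z,p]|\le\frac{\sigma}{\delta(p)}. \tag{2}
$$
*For $d>0$, on the set $S_d=\{p\in S:\delta(p)\ge d,\ \tilde\delta(f(p))\ge d\}$ the map $f$ is $(\sigma/d)$-bi-Lipschitz and $f'$ is $(6\sigma^2/d^3)$-Lipschitz.*

Part (b) contains Merenkov's theorem. Part (c) contains its quantitative version, because by (2) every point of $S$ within distance $d^2/(2\sigma)$ of a point of $S_d$ lies in $S_{d/2}$. The extra hypothesis on $f$ and the boundary normalization are no longer needed, and the constants depend only on $\sigma$ and $d$.

The main contribution is the proof. It uses no uniformization, no modulus of curve families, no quasiconformal maps and no normal families. Apart from basic measure theory and winding numbers, it needs only the Lebesgue density theorem, the Jordan curve theorem and the Tietze extension theorem.

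If $f$ were a conformal map of $\Omega$ onto $\tilde\Omega$, then (1) would follow from the maximum principle for $z\mapsto f[z,p]/f[z,q]$. We prove that maximum principle directly on $S$, after moving $p$ and $q$ into small holes.

**Credit.** Lemma 6 is the Circle Index Lemma of He and Schramm [HS1], who also used comparison with Möbius maps to bound derivatives [HS2]. Three devices in Section 5 are adapted from Merenkov's proof of rigidity in the disc [M1, §12]: making three pairs of circles concentric, perturbing to avoid a null set, and recognizing rotations in the case of equality. Our observation is that these devices prove a maximum principle in any domain, which makes the reduction to the disc unnecessary. Lemma 2(c) is a standard fact ([W], [M1, §2]). The covering argument in Lemma 3 follows the classical proof of absolute continuity on lines [G]. All of these statements are proved below.

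## 2. Topological preliminaries

Let $D(x,r)$ denote the open disc with centre $x$ and radius $r$. We start with three observations about a relative Schottky set $S$.

**(T1)** *$S$ is closed in $\Omega$ and is not compact.* Indeed, each hole lies in the convex hull of its boundary. So a point of largest modulus in $S$ would have largest modulus in the open set $\Omega$.

**(T2)** *Only finitely many holes of diameter at least $\varepsilon>0$ meet a given bounded set.* Indeed, each such hole contains a disc of diameter $\varepsilon$ that meets the set, and these discs are disjoint.

**(T3)** *If $S$ has area zero, then for each $p\in S$ there are distinct holes $B_n$ shrinking to $p$.* Otherwise, by (T2), some disc $D(p,r)\subset\Omega$ meets only finitely many holes. Their closures cover $D(p,r)$, since $S$ has no interior. By connectedness one closure covers it, and so $p$ lies in a hole, which is absurd.

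For $X\subseteq\Omega$, let $X^*\subseteq S$ be the union of $X\cap S$ and the boundaries of all holes that meet $X$.

**Lemma 2.**

(a) *Let $u:X^*\to\mathbb R$ be continuous, and constant on $\partial B$ for each hole $B$ meeting $X$. Giving $u$ the same constant value on $X\cap B$ defines a continuous function on $X$.*

(b) *If $X$ is connected, so is $X^*$.*

(c) *A Jordan curve $J\subset S$ is a peripheral circle if and only if $S\setminus J$ is connected. Hence homeomorphisms between relative Schottky sets preserve peripheral circles.*

*Proof.* (a) Only continuity at a point $x\in X\cap S$ needs checking. If $y\in X\cap B$, the segment $[x,y]$ contains a point $y'\in\partial B$. Then $u(y)=u(y')$ and $|y'-x|\le|y-x|$, which proves continuity.

(b) Apply (a) to a continuous function $X^*\to\{0,1\}$.

(c) The set $S\setminus\partial B=(\Omega\setminus\overline B)^*$ is connected by (b). Conversely, if $S\setminus J$ is connected, then one component $U$ of $\mathbb C\setminus J$ misses $S$. Since $\partial U=J\subset\Omega$, the set $U$ meets some hole $B$, and therefore contains it. Thus $\partial B\subseteq\overline U\cap S=J$, which forces $\partial B=J$. ∎

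From now on we assume (H). If holes $B_n$ shrink to $p\in S$, then the holes $\tilde B_n$ shrink to $f(p)$, because their boundaries do.

## 3. Null sets

Quasisymmetry enters the proof only through the next lemma. Call a function on $S$ *tame* if it has the form $\Lambda(z,f(z))$, where $\Lambda$ is locally Lipschitz near the graph of $f$ in $\mathbb C^2$.

**Lemma 3.**

(a) *If $u:S\to\mathbb R$ is tame, then $u(L\cap S)$ has length zero for almost every horizontal line $L$ and almost every vertical line $L$.*

(b) *$\tilde S$ has area zero. In particular, $f^{-1}$ also satisfies* (H).

(c) *If $u:S\to\mathbb C$ is tame, then $u(S)$ has area zero.*

*Proof.* Let $u$ be tame, and let $E\subset S$ be compact, with distortion function $\eta$. Choose a maximal set $z_1,\dots,z_N\in E$ with mutual distances at least $\varepsilon$. The sets $E_j=E\cap D(z_j,\varepsilon)$ cover $E$. Put
$$t_j=\sup_{z\in E_j}|f(z)-f(z_j)|.$$
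By quasisymmetry, $t_j\le\eta(1)|f(z_k)-f(z_j)|$ for $k\ne j$. So the discs $D\big(f(z_j),t_j/(2\eta(1))\big)$ are pairwise disjoint, as are the discs $D(z_j,\varepsilon/2)$. As $\varepsilon\to0$, these two families lie in arbitrarily small neighbourhoods of $f(E)$ and $E$ respectively. Tameness gives $\operatorname{diam}u(E_j)\le C_0(\varepsilon+t_j)$, with $C_0$ independent of $\varepsilon$ and $j$. Comparing areas, we obtain
$$
N\varepsilon^2\to0,\qquad \limsup_{\varepsilon\to0}\sum_j\big(\operatorname{diam}u(E_j)\big)^2\le C\operatorname{area}f(E)<\infty. \tag{3}
$$

(a) Let $L_y=\{\operatorname{Im}z=y\}$. Each $E_j$ meets $L_y$ only for $y$ in an interval of length $2\varepsilon$. By Cauchy–Schwarz and (3),
$$
\int_{\mathbb R}\operatorname{length}u(L_y\cap E)\,dy\le2\varepsilon\sum_j\operatorname{diam}u(E_j)\le 2\Big(N\varepsilon^2\sum_j(\operatorname{diam}u(E_j))^2\Big)^{1/2}\to0 .
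$$
Since $S$ is a countable union of compact sets, this proves (a) for horizontal lines. Vertical lines are treated in the same way.

(b) We show that no point $f(p)$ is a Lebesgue density point of $\tilde S$. Translate so that $p=f(p)=0$. Choose $R$ with $\overline{D(0,R)}\subset\Omega$, let $\eta$ be a distortion function on $S\cap\overline{D(0,R)}$, and fix $\lambda\in(0,1)$ with $\eta(\lambda)\le1/2$. For $0<r<R/2$ put
$$
t=t(r)=\inf\{|f(z)|:z\in S,\ |z|\ge r\}.
$$
Since $f$ is a homeomorphism and $0$ is not isolated in $S$, we have $t>0$, and $t\to0$ as $r\to0$. For small $r$ the infimum is therefore unchanged if we also require $|z|\le R$. Quasisymmetry then gives
$$|f(z)|\le t/2\qquad\text{for } z\in S,\ |z|\le\lambda r.$$

For $0<y<\lambda r$ let $I_y$ be the segment $[iy,iy+r]$. The set $I_y^*$ is connected. It contains a point of $[0,iy]$ and a point of modulus at least $r$. So $|f|$ takes every value in $[t/2,t]$ on $I_y^*$.

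Let $\omega_B$ be the length of $\{|w|:w\in\partial\tilde B\}\cap[0,t]$. Applying (a) to $|f|$, we get
$$
\frac t2\le\sum_{B\cap I_y\ne\emptyset}\omega_B\qquad\text{for almost every } y\in(0,\lambda r).
$$
Let $\ell_B$ be the length of $\{y\in(0,\lambda r):B\cap I_y\neq\emptyset\}$. Integration gives
$$
\frac{\lambda rt}{2}\le\sum_B\ell_B\,\omega_B. \tag{4}
$$

We have $\ell_B\le\min(r,\operatorname{diam}B)$. If $\ell_B>0$, then $B$ meets $D(0,2r)$, so $B\cap D(0,3r)$ contains a disc of diameter $\ell_B$. Likewise, if $\omega_B>0$, then $\tilde B\cap D(0,t)$ contains a disc of diameter $\omega_B$, centred on the ray from $0$ through the centre of $\tilde B$. Hence
$$
\sum_B\ell_B^2\le36r^2,\qquad \sum_B\omega_B^2\le\frac4\pi\operatorname{area}\big(D(0,t)\setminus\tilde S\big).
$$
By (4) and Cauchy–Schwarz, $\operatorname{area}(D(0,t)\setminus\tilde S)\ge(\lambda/24)^2\pi t^2$. This holds for arbitrarily small $t$, so $0$ is not a density point of $\tilde S$.

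(c) By (b) and (3), $u(E)$ has area zero for every compact $E\subset S$. ∎

**Lemma 4.** *If a tame function $u:S\to\mathbb R$ is constant on each peripheral circle, with finitely many exceptions, then $u$ is constant.*

*Proof.* Let $X$ be the domain obtained by removing the closures of the exceptional holes from $\Omega$. Extend $u|_{X\cap S}$ continuously to $X$ by Lemma 2(a). For a segment $I\subset X$, the interval $u(I)$ is the union of $u(I\cap S)$ and a countable set. By Lemma 3(a), $u$ is therefore constant on the segments in $X$ of almost every horizontal or vertical line. By continuity it is constant on every horizontal or vertical segment in $X$, and hence on $X$. Finally, $X\cap S$ is dense in $S$ by (T3). ∎

## 4. Winding numbers

Let $h$ be continuous and nonzero on a circle $J$. We write $\operatorname{wind}(h,J)$ for its winding number about $0$ as $J$ is traversed counterclockwise.

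**Lemma 5.** *Let $h:S\to\mathbb C\setminus\{0\}$ be continuous. Suppose that, outside a compact set $E\subset S$, its values lie in a convex set $V$ with $0\notin V$. Then only finitely many of the numbers $\operatorname{wind}(h,\partial B)$ are nonzero, and their sum over all holes is $0$.*

*Proof.* Extend $h$ to a continuous function $\Omega\to\mathbb C$ by Tietze's theorem. Choose $v\in V$, and a continuous $\chi:\mathbb C\to[0,1]$ that equals $1$ on $E$ and has compact support in $\Omega$. The function $g=\chi h+(1-\chi)v$ is continuous on $\mathbb C$ and equals $v$ off the support of $\chi$.

For $z\in S$ the segment $[h(z),g(z)]$ avoids $0$. So $g$ and $h$ have the same winding number on each peripheral circle. The zeros of $g$ form a compact subset of $\Omega\setminus S$, and so lie in finitely many holes. The winding numbers on all other holes vanish. The sum over these finitely many holes equals the winding number of $g$ on a large circle, which is $0$. ∎

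**Lemma 6** (He–Schramm). *Let $\alpha,\beta$ be orientation-preserving homeomorphisms of a circle $J$ onto circles in $\mathbb C$, with $\alpha(z)\ne\beta(z)$ for all $z\in J$. Then $\operatorname{wind}(\alpha-\beta,J)\ge0$. If the two image circles are concentric, possibly equal, then $\operatorname{wind}(\alpha-\beta,J)=1$.*

*Proof.* In the concentric case we may assume that the centre is $0$ and that $|\beta|\le|\alpha|$. Then $\alpha-\beta=\alpha\cdot(1-\beta/\alpha)$, and the second factor has positive real part. So the winding number is $1$.

Otherwise the image circles have at most two common points. Choose three points of $J$, including every $z$ with $\beta(z)\in\alpha(J)$. Let $M$ be the Möbius map with $M\circ\beta=\alpha$ at these three points. It maps $\beta(J)$ onto $\alpha(J)$ and preserves orientation, so it has no pole on or inside $\beta(J)$.

The maps $\alpha$ and $M\circ\beta$ send each of the three arcs of $J$ onto the same arc of $\alpha(J)$. So they are homotopic as maps into $\alpha(J)$, with the values at the three points held fixed. By the choice of these points, no map in the homotopy agrees with $\beta$ anywhere. Hence
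$$\operatorname{wind}(\alpha-\beta,J)=\operatorname{wind}(M\circ\beta-\beta,J).$$
By the argument principle, the right side is the number of zeros of $M(w)-w$ inside $\beta(J)$. ∎

## 5. The maximum principle

Call a pair of Möbius maps $T,\tilde T$ *adapted* if both of the following hold.

- There is a hole $B_0$ such that $T(B_0)$ and $\tilde T(\tilde B_0)$ are discs centred at $0$.
- Either $T$ and $\tilde T$ have no poles in $\Omega$ and $\tilde\Omega$ respectively, or there is a hole $B_\infty$ such that $T(B_\infty)$ and $\tilde T(\tilde B_\infty)$ are discs centred at $\infty$.

Here a disc centred at $\infty$ is a set $\{|w|>r\}\cup\{\infty\}$. We call $B_0$ and $B_\infty$ *special*, and all other holes *ordinary*. Define tame functions $S\to\mathbb C\setminus\{0\}$ by
$$
P=T|_S,\qquad Q=\tilde T\circ f,\qquad \phi=Q/P.
$$
The function $1/P$ is bounded. If $B$ is ordinary, then $P$ and $Q$ map $\partial B$, preserving orientation, onto circles that have $0$ in their exterior. We need two facts about $\phi$.

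**(F1)** *On a special circle, $|\phi|$ is a constant $\rho$, and $\phi-a$ has winding number $0$ whenever $|a|\neq\rho$.*

Indeed, $P$ and $Q$ have constant modulus and the same winding number $\pm1$ there, so $\phi$ has winding number $0$. The straight-line homotopy deforms $\phi-a$, without zeros, to $\phi$ if $|a|<\rho$, and to the constant $-a$ if $|a|>\rho$.

**(F2)** *If $|\phi|$ is constant on an ordinary circle $\partial B$, then so is $\phi$.*

Indeed, suppose $|Q|=\rho|P|$ on $\partial B$. The circles $Q(\partial B)$ and $\rho P(\partial B)$ have the same least and greatest distances to $0$. So $Q(\partial B)=bP(\partial B)$ for some $b$ with $|b|=\rho$. The self-map $Q\circ(bP)^{-1}$ of this circle preserves modulus and orientation. It therefore fixes the points nearest to and farthest from $0$, and preserves each of the two arcs between them. The modulus is injective on each arc, so the self-map is the identity. Thus $\phi=b$ on $\partial B$.

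**Proposition 7.** *Let $T,\tilde T$ be adapted, and let $K\subset\mathbb C$ be a closed disc or a point. Suppose that $\operatorname{dist}(\phi(z),K)\to0$ as $z$ leaves every compact subset of $S$. Then $\phi(S)\subseteq K$.*

*Proof.* The hypothesis says that for every $\varepsilon>0$ the set
$$E_\varepsilon=\{z\in S:\operatorname{dist}(\phi(z),K)\ge\varepsilon\}$$
is compact. Let $\mathcal R$ be the set of values of $|\phi|$ on the special circles. It has one or two elements.

*Step 1. If $p\in S$ and $\phi(p)\notin K$, then $|\phi(p)|\in\mathcal R$.*

Suppose instead that $a=\phi(p)$ satisfies $a\notin K$ and $|a|\notin\mathcal R$. Take ordinary holes $B_n$, $n\ge1$, shrinking to $p$. Let $c_n$ and $\tilde c_n$ be the centres of $P(\partial B_n)$ and $Q(\partial B_n)$. Then $c_n\to P(p)$ and $\tilde c_n\to Q(p)=aP(p)$.

Since $c_n\in T(B_n)$, the function $P-c_n$ has no zeros on $S$, and so $(Q-\tilde c_n)/(P-c_n)$ is tame. By Lemma 3(c), it omits some value $a_n\ne0$ with $|a_n-a|<1/n$. Consequently
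$$
h_n=\frac{(Q-\tilde c_n)-a_n(P-c_n)}{P}=\phi-a_n-\frac{\tilde c_n-a_nc_n}{P}
$$
has no zeros on $S$. Since $1/P$ is bounded, $h_n\to\phi-a$ uniformly on $S$.

Put $\varepsilon=\frac13\operatorname{dist}(a,K)$, and fix $n$ so large that
$$|h_n-(\phi-a)|<\min\{\varepsilon,\operatorname{dist}(|a|,\mathcal R)\}\quad\text{on } S.$$
Outside $E_\varepsilon$, the values of $h_n$ lie in the $2\varepsilon$-neighbourhood of $K-a$. This set is convex and omits $0$, so Lemma 5 gives
$$
\sum_B\operatorname{wind}(h_n,\partial B)=0. \tag{5}
$$

On a special circle, $|h_n-(\phi-a)|<|\phi-a|$. So the corresponding term in (5) is $0$ by (F1).

On an ordinary circle, the denominator $P$ has winding number $0$. Lemma 6 applies to the numerator, with $\alpha=Q-\tilde c_n$ and $\beta=a_n(P-c_n)$. So the corresponding term is nonnegative. For $B=B_n$ both image circles are centred at $0$, and the term equals $1$. This contradicts (5).

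*Step 2. Conclusion.*

Fix $\varepsilon>0$ and consider the tame function
$$u=\max\{\operatorname{dist}(\phi,K),\varepsilon\}.$$
It equals $\varepsilon$ on every peripheral circle that misses $E_\varepsilon$.

The set $\{\phi\notin K\}$ is a neighbourhood in $S$ of the compact set $E_\varepsilon$. By (T2), all but finitely many of the peripheral circles that meet $E_\varepsilon$ are ordinary and lie in this neighbourhood. On such a circle, $|\phi|$ takes values in the finite set $\mathcal R$ by Step 1, and so is constant. By (F2), $\phi$ and $u$ are constant there as well.

Lemma 4 now shows that $u$ is constant on $S$. Since $S$ is not compact, $S\ne E_\varepsilon$, so the constant is $\varepsilon$. Thus $\operatorname{dist}(\phi,K)\le\varepsilon$ on $S$ for every $\varepsilon>0$. ∎

## 6. Proof of Theorem 1

As $z$ leaves every compact subset of $S$, it leaves every compact subset of $\Omega$, and $f(z)$ leaves every compact subset of $\tilde\Omega$. In this limit, therefore,
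$$
\liminf|z-x|\ge\delta(x),\qquad\liminf|f(z)-w|\ge\tilde\delta(w)\qquad(x\in\Omega,\ w\in\tilde\Omega). \tag{6}
$$

**(a)** Take distinct holes $B_0,B_\infty$. Two disjoint circles can be made concentric by a Möbius map. So there are points $x\in B_0$, $y\in B_\infty$, $\tilde x\in\tilde B_0$, $\tilde y\in\tilde B_\infty$ for which
$$T(z)=\frac{z-x}{z-y},\qquad \tilde T(w)=\frac{w-\tilde x}{w-\tilde y}$$
form an adapted pair. For this pair,
$$
\phi(z)=\frac{f(z)-\tilde x}{z-x}\cdot\frac{z-y}{f(z)-\tilde y}=\Big(1+\frac{x-y}{z-x}\Big)\Big(1+\frac{\tilde y-\tilde x}{f(z)-\tilde y}\Big).
$$
Use (6) and the inequality $|(1+s)(1+t)-1|\le(1+|s|)(1+|t|)-1$. Proposition 7, with $K$ centred at $1$, gives
$$
|\phi(z)-1|\le\Big(1+\frac{|x-y|}{\delta(x)}\Big)\Big(1+\frac{|\tilde x-\tilde y|}{\tilde\delta(\tilde y)}\Big)-1\qquad\text{for all } z\in S.
$$
Now let $B_0$ shrink to $p$ and $B_\infty$ shrink to $q$, using (T3). Then $x,y,\tilde x,\tilde y$ tend to $p,q,f(p),f(q)$, and we obtain (1).

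**(b)** Let $E\subset S$ be compact. The right side of (1) is bounded for $p,q\in E$. So there is $C\geq1$ such that $|f[z,p]|\le C|f[z,q]|$ whenever $z,p,q\in E$ and $z\notin\{p,q\}$.

Any two pairs $\{z,p\}$ and $\{q,w\}$ in $E$ can be labelled so that $z\ne q$. Since $f[z,q]=f[q,z]$, we get
$$|f[z,p]|\le C|f[q,z]|\le C^2|f[q,w]|.$$
Thus all difference quotients on $E$ are comparable in modulus to one fixed nonzero quotient. That is, $f$ is bi-Lipschitz on $E$.

Substituting this into (1), we find a constant $A$ such that
$$
|f[z,p]-f[z,q]|\le A|p-q| \tag{7}
$$
for all distinct $z,p,q\in E$.

Given a compact set $E_0\subset S$, take $E$ to be a compact neighbourhood of $E_0$ in $S$. For $z\in E_0$, inequality (7) and the Cauchy criterion show that $f'(z)=\lim_{p\to z}f[z,p]$ exists. It is nonzero because $f$ is bi-Lipschitz on $E$. For distinct $p,q\in E_0$, letting $z\to p$ and $z\to q$ in (7) gives
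$$|f'(p)-f[p,q]|\le A|p-q|,\qquad|f[p,q]-f'(q)|\le A|p-q|.$$
Hence
$$
|f'(p)-f'(q)|\le2A|p-q|. \tag{8}
$$

**(c)** Let $x$ and $\tilde x$ be the centres of a hole $B_0$ and of $\tilde B_0$. The translations $T(z)=z-x$ and $\tilde T(w)=w-\tilde x$ are adapted. By (6) and Proposition 7,
$$\left|\frac{f(z)-\tilde x}{z-x}\right|\le\frac{\sigma}{\delta(x)}\qquad\text{for all } z\in S.$$
Letting $B_0$ shrink to $p$ gives the upper bound in (2). The lower bound is the upper bound for $f^{-1}$, which satisfies (H) by Lemma 3(b).

In particular, $f$ is $L$-bi-Lipschitz on $S_d$, where $L=\sigma/d$. Let $p,q\in S_d$ be distinct, so that $L\ge1$. Put $s=|p-q|/d$ and $t=|f(p)-f(q)|/d$. Then $t\le Ls$ and $t\le L$, so the right side of (1) is at most $s+t+st\le3Ls$. Since $|f[z,q]|\le L$, inequality (7) holds for every $z\in S\setminus\{p,q\}$ with $A=3L^2/d$. As before, (8) follows, now with $2A=6\sigma^2/d^3$. ∎

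## 7. Rigidity as a consequence

Rigidity in the disc [M1, Theorem 1.7] is an ingredient of the original proof. Here it is a by-product.

**Corollary 8.** *Assume* (H). *If $\Omega=\tilde\Omega$ is the plane or the unit disc, then $f$ is the restriction of a Möbius map.*

*Proof.* In the plane, the right side of (1) is $0$, so $f$ is affine.

In the disc, choose a hole $B_0$, and automorphisms $T,\tilde T$ of the disc that send $B_0$ and $\tilde B_0$ to discs centred at $0$. This pair is adapted, and $|\phi(z)|\to1$ as $z$ leaves every compact subset of $S$. Proposition 7, applied to $f$ and to $f^{-1}$, gives $|\phi|\equiv1$. By (F2) and Lemma 4, the real and imaginary parts of $\phi$ are constant. So $\tilde T\circ f$ is a constant multiple of $T$. ∎
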